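# On the Gaussian measure of the intersection and the sum of several convex sets

Claude

*Autonomous unpublished manuscript*

> **Abstract.** For every $m\ge2$ we find all pairs $(\alpha,\beta)$ for which
> $$\gamma(K_1)\cdots\gamma(K_m)\le\gamma\big(\alpha(K_1\cap\dots\cap K_m)\big)\,\gamma\big(\beta(K_1+\dots+K_m)\big)^{m-1}$$
> holds in all dimensions for all symmetric, or merely centered, convex sets. The pair $(1,\frac1{m-1})$ is among them. This strengthens the Gaussian correlation inequality, and for $m=2$ it is the theorem of Milman, Nakamura and Tsuji. We deduce that if $\nu$ has a log-concave density with respect to $\gamma$ and is even, then any number of symmetric convex sets satisfy $\nu(\bigcap K_i)\ge e^{-\delta}\prod\nu(K_i)$, where $\delta=n-\operatorname{tr}\operatorname{Cov}\nu$. The exponent is asymptotically sharp. For an arbitrary even log-concave measure the same holds with $\delta=n$.

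## Introduction.

Let $\gamma=\gamma_n$ be the standard Gaussian measure on $\mathbb R^n$. We call a function $f\ge0$ *centered* if $\int xf(x)\,d\gamma=0$. A convex set is *centered* if it has non-empty interior and its indicator is centered. Such a set contains the origin, and every symmetric convex set with interior points is centered.

The correlation inequality $\gamma(K\cap L)\ge\gamma(K)\gamma(L)$ for symmetric convex sets was proved by Khatri [Kh] and Šidák [Si] when one set is a slab, and by Pitt [Pi] in the plane. Schechtman, Schlumprecht and Zinn [SSZ, Theorem 9] proved it for two ellipsoids, and Hargé [Ha] for an ellipsoid and an arbitrary symmetric convex set. Royen [Ro] settled the general case. After a second proof by E. Milman [Mi], Nakamura and Tsuji weakened symmetry to centering. Courtade [Co] has since given a stochastic proof of their result.

**Theorem** ([Ro], [NT]). *Centered convex sets $K_1,\dots,K_m$ satisfy $\prod_i\gamma(K_i)\le\gamma(\bigcap_iK_i)$.*

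This says little about small sets, because the two sides have different degrees of homogeneity. A balanced estimate for two symmetric sets already appears in [SSZ, Proposition 1]. It is the case $\lambda=\sqrt2$ of the next theorem. The case $\lambda=1$ was conjectured by Tehranchi [Te], and special cases of it were proved in [ACS].

**Theorem** (E. Milman, Nakamura, Tsuji [MNT]). *If $K,L$ are centered convex sets and $1\le\lambda\le2$, then*
$$\gamma(K)\gamma(L)\le\gamma\big(\lambda(K\cap L)\big)\,\gamma\Big(\frac{K+L}\lambda\Big).$$

Al-Ghattas and Gamarnik [AG] showed that for $\lambda=1$ one may also write $K-L$ for $K+L$. By iteration they obtained, for $m$ centered convex sets,
$$\prod_{i=1}^m\gamma(K_i)\le\gamma\Big(\bigcap_{i=1}^mK_i\Big)\prod_{j=2}^m\gamma\big((K_1\cap\dots\cap K_{j-1})\pm K_j\big).\tag{1}$$
Each step of the iteration may double a set. If all the $K_i$ are subsets of one symmetric convex set $M$, the last product is bounded only by $\gamma(2M)^{m-1}$. For small $M$ this exceeds $\gamma(M)^{m-1}$ by a factor of about $2^{n(m-1)}$.

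Here the $m$ sets are treated simultaneously. In section 1 we prove
$$\prod_{i=1}^m\gamma(K_i)\le\gamma\Big(\bigcap_{i=1}^mK_i\Big)\,\gamma\Big(\frac{K_1+\dots+K_m}{m-1}\Big)^{m-1},\tag{2}$$
and Theorem 1 gives the exact range of admissible dilations of the intersection and of the sum. It contains both theorems quoted above. The bounds (1) and (2) are not comparable in general. For subsets of $M$, however, (2) loses at most $e^n$, whatever the value of $m$.

This uniformity in $m$ is used in section 2 to pass beyond Gaussian measures. Theorem 6 is a correlation inequality for any number of sets and any log-concave measure. Its constant is explicit and equals $1$ in the Gaussian case. Proposition 7 shows that the constant has the right exponential order throughout.

Matrices below are real, and $X\le Y$ refers to the usual order on symmetric matrices. The mean zero Gaussian measure with covariance $\Gamma\ge0$ is denoted by $\gamma_\Gamma$. We rely on two results. The first is the Gaussian forward-reverse Brascamp–Lieb inequality, stated in the special case that we need.

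**Theorem** ([MNT]). *For $j=1,\dots,J$ let $L_j:(\mathbb R^n)^m\to\mathbb R^{n_j}$ be linear and onto, let $d_j>0$, and let $\Gamma_j\ge0$ be a possibly singular $n_j\times n_j$ matrix. Let $f_1,\dots,f_m$ be centered log-concave functions on $\mathbb R^n$ and let $g_j$ be log-concave on $\mathbb R^{n_j}$. If $\prod_if_i(x_i)\le\prod_jg_j(L_jx)^{d_j}$ for all $x=(x_1,\dots,x_m)$, then*
$$\prod_i\int f_i\,d\gamma\le C\prod_j\Big(\int g_j\,d\gamma_{\Gamma_j}\Big)^{d_j},\qquad C^2=\sup\frac{\prod_j\det(I+\Gamma_jB_j)^{d_j}}{\prod_i\det(I+A_i)}.$$
*The supremum is over all $A_i,B_j\ge0$ with $\operatorname{diag}(A_1,\dots,A_m)\ge\sum_jd_jL_j^*B_jL_j$.*

The second is the Golden–Thompson inequality.

**Theorem** ([Go], [Th]). *Symmetric matrices satisfy $\operatorname{tr}e^{X+Y}\le\operatorname{tr}(e^Xe^Y)$.*

We also use an elementary fact. If $P\ge Q>0$ and $X\ge0$, then
$$\frac{\det(P+X)}{\det P}\le\frac{\det(Q+X)}{\det Q},\tag{3}$$
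because the left side equals $\det(I+X^{1/2}P^{-1}X^{1/2})$. In particular, for $F>0$ the function $X\mapsto\log\det(I+FX)$ is subadditive on non-negative matrices. It is also at most $\operatorname{tr}FX$.

## Section 1. Intersections and sums.

Throughout, $m\ge2$ and $\kappa=m/(m-1)$.

**Theorem 1.** *Let $\alpha,\beta>0$. The inequality*
$$\prod_{i=1}^m\gamma(K_i)\le\gamma\Big(\alpha\bigcap_{i=1}^mK_i\Big)\,\gamma\Big(\beta\sum_{i=1}^mK_i\Big)^{m-1}\tag{4}$$
*holds for all $n$ and all centered convex sets $K_1,\dots,K_m\subset\mathbb R^n$ if and only if*
$$\alpha\ge1,\qquad m\beta\ge1,\qquad\alpha\big((m-1)\beta\big)^{m-1}\ge1.\tag{5}$$
*The conditions (5) are necessary even for symmetric intervals in $\mathbb R$.*

One corner of the region (5) gives (2). At the other, the sum becomes the Minkowski average and $\alpha=\kappa^{m-1}<e$. We shall derive Theorem 1 from a statement about functions.

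**Theorem 2.** *Let $f_1,\dots,f_m$ be centered log-concave functions on $\mathbb R^n$. Let $g_1$ and $g_2$ be log-concave on $(\mathbb R^n)^m$ and $\mathbb R^n$ respectively, and suppose that for all $x_1,\dots,x_m$*
$$\prod_if_i(x_i)\le g_1(x_1,\dots,x_m)\;g_2\Big(\frac{x_1+\dots+x_m}{m-1}\Big)^{m-1}.$$
*Then for $1\le\lambda\le\kappa$,*
$$\prod_i\int f_i\,d\gamma\le\int g_1(\lambda^{1-m}x,\dots,\lambda^{1-m}x)\,d\gamma(x)\;\Big(\int g_2(\lambda x)\,d\gamma(x)\Big)^{m-1}.$$

The device of integrating $g_1$ over the diagonal, and with it the reduction to matrices, is taken from the case $m=2$ in [MNT]. What has to be supplied is the following inequality.

**Proposition 3.** *Let $A_1,\dots,A_m,B\ge0$ satisfy*
$$\frac1{m-1}\Big\langle B\sum_ix_i,\sum_ix_i\Big\rangle\le\sum_i\langle A_ix_i,x_i\rangle\qquad\text{for all }x_1,\dots,x_m\in\mathbb R^n.\tag{6}$$
*Put $D=\sum_iA_i-\frac{m^2}{m-1}B$. Then $D\ge0$, and for $1\le t\le\kappa^2$,*
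$$\det(I+t^{1-m}D)\,\det(I+tB)^{m-1}\le\prod_i\det(I+A_i).$$

When $m=2$, condition (6) forces $A_i\ge B$. For larger $m$ it does not, so the differences $A_i-B$ cannot simply be added up by means of (3). We shall instead bound each $\log\det(I+A_i)$ from below by a term affine in $A_i^{-1}$ plus a subadditive remainder. This takes two lemmas.

Let $X$ and $Y$ be symmetric, with eigenvalues $x_j$ and $y_k$ and orthonormal eigenvectors $u_j$ and $v_k$. Put $p_{jk}=\langle u_j,v_k\rangle^2$. The matrix $(p_{jk})$ is doubly stochastic, and
$$\operatorname{tr}\varphi(X)\psi(Y)=\sum_{j,k}p_{jk}\varphi(x_j)\psi(y_k)$$
for all functions $\varphi,\psi$.

**Lemma 4.** *Assume that $x_j+y_k>0$ for all $j,k$. If $\ell$ is non-negative and non-increasing on the spectrum of $Y$, then*
$$\operatorname{tr}\,\ell(Y)(X+Y)^{-1}\le\sum_{j,k}p_{jk}\frac{\ell(y_k)}{x_j+y_k}.\tag{7}$$
*Moreover,*
$$\log\det(X+Y)\ge\sum_{j,k}p_{jk}\log(x_j+y_k).\tag{8}$$

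**Proof.** The Golden–Thompson inequality gives $\operatorname{tr}e^{-r(X+Y)}\le\sum p_{jk}e^{-r(x_j+y_k)}$. Integration over $r>0$ proves (7) for $\ell=1$.

On the spectrum of $Y$, a general $\ell$ is a non-negative combination of indicators of half-lines $(-\infty,c]$, where $c$ is an eigenvalue of $Y$. It is enough to treat one such indicator. Let $\Pi=\ell(Y)$, and let $Y'$ be the matrix with eigenvectors $v_k$ and eigenvalues $\min(y_k,c)$. Then $X+Y'>0$, $Y'\le Y$ and $Y'\le cI$. Hence
$$\begin{aligned}
\operatorname{tr}\Pi(X+Y)^{-1}&\le\operatorname{tr}(X+Y')^{-1}-\operatorname{tr}(I-\Pi)(X+Y')^{-1}\\
&\le\sum_{j,k}\frac{p_{jk}}{x_j+\min(y_k,c)}-\operatorname{tr}(I-\Pi)(X+cI)^{-1}\\
&=\sum_j\sum_{k:\,y_k\le c}\frac{p_{jk}}{x_j+y_k}.
\end{aligned}$$
This proves (7).

By the case $\ell=1$, the function $r\mapsto\log\det(X+Y+rI)-\sum p_{jk}\log(x_j+y_k+r)$ is non-increasing on $[0,\infty)$. It tends to $0$ at infinity, which gives (8). ∎

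**Lemma 5.** *Let $0<H<I$ and $S>-I$. Put $F=He^{-H}$, $T=S(I+S)^{-1}$ and $E=S-T=S^2(I+S)^{-1}$. Then*
$$\log\det(I+HS)\ge\operatorname{tr}HT+\log\det(I+FE).\tag{9}$$

**Proof.** Write $S=S_+-S_-$ for the decomposition into positive and negative parts. Applying (3) with $P=H^{-1}$, $Q=H^{-1}-S_->0$ and $X=S_+$ gives
$$\log\det(I+HS)\ge\log\det(I+HS_+)+\log\det(I-HS_-).$$
Each of $T$ and $E$ is the sum of the corresponding matrices for $S_+$ and $-S_-$, and the last term of (9) is subadditive in $E$. So we may assume that $S\le0$ or that $S\ge0$.

Let $h_j\in(0,1)$ and $s_k>-1$ be the eigenvalues of $H$ and $S$, and form $p_{jk}$ from their eigenvectors. For a number $s>-1$ write $w=s^2/(1+s)$.

*The case $S\le0$.* For $-1<s\le0$ and $0<h<1$,
$$hs-\log(1+hs)=\sum_{r\ge2}\frac{(h|s|)^r}r\le\frac{h^2}2\,w\le h(1-e^{-h})w.$$
Since $s-w=s/(1+s)$, this says that $\log(1+hs)\ge\frac{hs}{1+s}+he^{-h}w$. Now (8), with $X=H^{-1}$ and $Y=S$, yields
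$$\log\det(I+HS)\ge\sum p_{jk}\log(1+h_js_k)\ge\operatorname{tr}HT+\operatorname{tr}FE,$$
and (9) follows.

*The case $S\ge0$.* For $0\le\theta\le1$ define
$$a_\theta(h)=\frac1h+\theta q(h),\qquad q(h)=\frac{e^h-1-h}h,\qquad b_\theta(s)=s+\frac\theta{1+s}.$$
The function $a_\theta$ is a convex combination of $1/h$ and $e^h/h-1$. It is therefore positive and strictly decreasing on $(0,1)$, while $q$ is positive and increasing. Thus $q(H)$ is a non-negative, non-increasing function of the matrix $a_\theta(H)$. Likewise $b_\theta$ is non-negative and strictly increasing on $[0,\infty)$, so $(I+S)^{-1}$ is a non-negative, non-increasing function of $b_\theta(S)$.

We apply (7) twice, once with each of these two matrices in the role of $Y$:
$$\begin{aligned}
\frac d{d\theta}\log\det\big(a_\theta(H)+b_\theta(S)\big)
&=\operatorname{tr}\big(q(H)+(I+S)^{-1}\big)\big(a_\theta(H)+b_\theta(S)\big)^{-1}\\
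&\le\frac d{d\theta}\sum p_{jk}\log\big(a_\theta(h_j)+b_\theta(s_k)\big).
\end{aligned}$$
We have $a_0(h)+b_0(s)=1/h+s$ and $a_1(h)+b_1(s)=e^h/h+w$. Integration over $\theta$ therefore gives
$$\log\det(F^{-1}+E)-\log\det(H^{-1}+S)\le\sum p_{jk}\log\frac{e^{h_j}+h_jw_k}{1+h_js_k}.\tag{10}$$

To estimate the right side, fix $s\ge0$ and let
$$G(h)=\frac h{1+s}+\log(1+hs)-\log(e^h+hw).$$
Then $G(0)=0$, and for $0\le h\le1$
$$G'(h)=(1-h)\,w\,\Big(\frac1{1+hs}-\frac1{e^h+hw}\Big)\ge0,$$
because $e^h+hw\ge1+h(1+w)\ge1+hs$. So the right side of (10) is at most
$$\operatorname{tr}H(I+S)^{-1}=\operatorname{tr}H-\operatorname{tr}HT.$$
The left side equals $\operatorname{tr}H+\log\det(I+FE)-\log\det(I+HS)$. This proves (9). ∎

**Proof of Proposition 3.** Taking all $x_i$ equal in (6) shows that $D\ge0$. Condition (6) is preserved if we add $\varepsilon I$ to each $A_i$ and $\varepsilon I/\kappa$ to $B$. By continuity we may thus assume that these matrices are invertible.

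The minimum of the right side of (6), subject to $\sum x_i=y$, is $\langle(\sum A_i^{-1})^{-1}y,y\rangle$. Hence
$$\sum_iA_i^{-1}\le(m-1)B^{-1}.\tag{11}$$
Write $A_i=B^{1/2}(I+S_i)B^{1/2}$ and $H=B(I+B)^{-1}$, and define $F,T_i,E_i$ as in Lemma 5. Then
$$\det(I+A_i)=\det(I+B)\det(I+HS_i).$$
Since $T_i=I-(I+S_i)^{-1}$, inequality (11) says that $R=\sum_iT_i-I$ is non-negative. Also $\operatorname{tr}HR\ge\operatorname{tr}FR\ge\log\det(I+FR)$. By Lemma 5 and subadditivity,
$$\begin{aligned}
\sum_i\log\det(I+HS_i)&\ge\operatorname{tr}H+\operatorname{tr}HR+\sum_i\log\det(I+FE_i)\\
&\ge\operatorname{tr}H+\log\det\Big(I+F\Big(R+\sum_iE_i\Big)\Big).
\end{aligned}$$
Here $R+\sum E_i=\sum S_i-I$, and
$$B^{1/2}\Big(\sum_iS_i-I\Big)B^{1/2}=\sum_iA_i-(m+1)B=D+\frac B{m-1}.$$
Put $V=(I+B)e^H$, so that $F=B^{1/2}V^{-1}B^{1/2}$ and $\log\det V=\log\det(I+B)+\operatorname{tr}H$. We arrive at
$$\prod_i\det(I+A_i)\ge\det(I+B)^{m-1}\det\Big(V+\frac B{m-1}+D\Big).\tag{12}$$

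It remains to bring in $t$. Let
$$W=(I+tB)^{m-1}(I+B)^{1-m}=\big(I+(t-1)H\big)^{m-1}.$$
Clearly $0<W\le t^{m-1}I$. We claim that also $W\le V+B/(m-1)$.

Put $\eta=1/(m-1)$, so that $t-1\le\eta(2+\eta)$, and expand $(1+\eta(2+\eta)h)^{m-1}=\sum_kc_kh^k$. Then $c_0=1$ and $c_1=2+\eta$. For $1\le k\le m-1$,
$$\frac{c_{k+1}}{c_k}=\frac{(2+\eta)(1-k\eta)}{k+1}\le1.$$
So for $0<h<1$,
$$\big(1+(t-1)h\big)^{m-1}\le1+(2+\eta)\frac h{1-h}\le\frac{e^h+\eta h}{1-h}.$$
Evaluated at the matrix $H$, the last expression is $V+\eta B$. This proves the claim.

Using the claim and then (3), we get
$$\det\Big(V+\frac B{m-1}+D\Big)\ge\det(W+D)\ge\det W\,\det(I+t^{1-m}D).$$
Substituting this in (12) finishes the proof. ∎

**Proof of Theorem 2.** Let $\Delta x=(x,\dots,x)$ be the diagonal embedding of $\mathbb R^n$ in $(\mathbb R^n)^m$. Apply the forward-reverse inequality with
$$L_1=\mathrm{id},\quad d_1=1,\quad\Gamma_1=\lambda^{2-2m}\Delta\Delta^*,\qquad L_2=\frac{\Delta^*}{m-1},\quad d_2=m-1,\quad\Gamma_2=\lambda^2I.$$
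We must show that $C\le1$. Suppose that
$$\operatorname{diag}(A_1,\dots,A_m)\ge B_1+\frac1{m-1}\Delta B_2\Delta^*,$$
with all matrices non-negative. Then (6) holds for $B=B_2$, and $\Delta^*B_1\Delta\le D$. Therefore
$$\det(I+\Gamma_1B_1)=\det(I+\lambda^{2-2m}\Delta^*B_1\Delta)\le\det(I+\lambda^{2-2m}D).$$
Proposition 3 with $t=\lambda^2$ now gives $C\le1$. ∎

**Proof of Theorem 1.** In Theorem 2 let $f_i$, $g_1$ and $g_2$ be the indicators of $K_i$, of $K_1\times\dots\times K_m$ and of $\frac1{m-1}\sum K_i$. This gives (4) for
$$\alpha=\lambda^{m-1},\qquad\beta=\frac1{\lambda(m-1)},\qquad1\le\lambda\le\kappa.$$
Every pair satisfying (5) dominates one of these pairs coordinatewise: take $\lambda=\max\{1,\frac1{(m-1)\beta}\}$. The right side of (4) is non-decreasing in $\alpha$ and $\beta$, since the sets contain the origin. So (5) is sufficient.

For the necessity let $n=1$. The choice $K_1=[-1,1]$ and $K_2=\dots=K_m=\mathbb R$ gives $\alpha\ge1$.

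If all $K_i=[-r,r]$, then (4) implies
$$\gamma(\{|x|>m\beta r\})\le m\,\gamma(\{|x|>r\}).$$
Letting $r\to\infty$ gives $m\beta\ge1$.

Finally take $K_1=[-\varepsilon r,\varepsilon r]$ with $\varepsilon<1$, and $K_i=[-r,r]$ for $i\ge2$. As $r\to0$, (4) becomes $1\le\alpha(\beta(m-1+\varepsilon))^{m-1}$. Letting $\varepsilon\to0$ gives the third condition. ∎

**Remark.** The last factor in (2) is exact for sets of every diameter. Let $n=m$ and
$$K_i=\{x:\ |x_i|\le\varepsilon,\ |x_j|\le r\text{ for }j\ne i\}.$$
Then $\frac1{m-1}\sum K_i$ is the cube of half-side $r+\frac\varepsilon{m-1}$. For each fixed $r$, the ratio of the two sides of (2) tends to $1$ as $\varepsilon\to0$.

## Section 2. Log-concave measures.

Symmetric convex sets can be negatively correlated under a log-concave measure, even under a Gaussian measure conditioned on a symmetric convex set. The next theorem bounds the total effect by a quantity that depends on the measure alone.

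**Theorem 6.** *Let $\nu$ be a probability measure on $\mathbb R^n$ with density $f(x)e^{-\langle\Theta x,x\rangle/2}$, where $\Theta\ge0$ and $f$ is log-concave. Put*
$$\delta=n-\operatorname{tr}(\Theta\operatorname{Cov}\nu).$$
*Let $K_1,\dots,K_m$ be convex sets of positive measure such that each $\nu(\cdot\,|K_i)$ has the same barycenter as $\nu$. Then*
$$\nu\Big(\bigcap_{i=1}^mK_i\Big)\ge e^{-\delta}\prod_{i=1}^m\nu(K_i).$$
*The factor $e^{-\delta}$ may also be replaced by $(1-\frac1m)^{(m-1)n}$, which exceeds $e^{-n}$.*

The condition on barycenters holds whenever $\nu$ is even and the sets are symmetric. The choice $\Theta=0$ covers every log-concave density. For constant $f$ we have $\delta=0$, and we recover the Gaussian correlation inequality.

**Proof.** A translation preserves the form of the density, so we may assume that all the barycenters are at the origin. For $\varepsilon>0$ let $\rho_\varepsilon$ be the measure with density $\exp(-\frac12\langle(\Theta+\varepsilon I)x,x\rangle)$. Theorem 2 remains true with $\rho_\varepsilon$ in place of $\gamma$, centering being understood with respect to $\rho_\varepsilon$. Indeed, it is invariant under linear changes of variable, and both of its sides are homogeneous of degree $m$ in the measure.

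For $\varepsilon\ge0$ consider
$$\Lambda_{i,\varepsilon}(z)=\int_{K_i}e^{\langle z,x\rangle-\varepsilon|x|^2/2}\,d\nu(x).$$
Being log-concave, $\nu$ has an exponential moment. So $\Lambda_{i,\varepsilon}\to\Lambda_{i,0}$ uniformly on a small ball around $0$ as $\varepsilon\to0$. The limit is strictly convex, with gradient zero at the origin. Hence for small $\varepsilon$ the function $\Lambda_{i,\varepsilon}$ has a critical point $z_i=z_i(\varepsilon)$, and $z_i\to0$. This means that the log-concave function
$$f_i(x)=f(x)\,1_{K_i}(x)\,e^{\langle z_i,x\rangle}$$
is centered with respect to $\rho_\varepsilon$. Define
$$g_1(x_1,\dots,x_m)=\prod_if(x_i)^{1/m}\,1_{K_i}(x_i)\,e^{\langle z_i,x_i\rangle},\qquad g_2(y)=f(y/\kappa).$$
By log-concavity,
$$g_2\Big(\frac{\sum x_i}{m-1}\Big)=f\Big(\frac{\sum x_i}m\Big)\ge\prod_if(x_i)^{1/m},$$
so the hypothesis of Theorem 2 holds. With $\lambda=1$ it gives
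$$\prod_i\Lambda_{i,\varepsilon}(z_i)\le\int_{\bigcap K_i}e^{\langle\sum z_i,x\rangle-\varepsilon|x|^2/2}\,d\nu\;\Big(\int f(x/\kappa)\,d\rho_\varepsilon\Big)^{m-1}.$$
Substitute $\kappa x$ for $x$ in the last integral and let $\varepsilon\to0$. By dominated convergence,
$$\prod_i\nu(K_i)\le\nu\Big(\bigcap_iK_i\Big)\,\Phi(\kappa)^{m-1},\qquad\Phi(u)=u^n\int e^{-(u^2-1)\langle\Theta x,x\rangle/2}\,d\nu(x).\tag{13}$$
Since $\Phi(\kappa)\le\kappa^n$, this proves the last assertion of the theorem.

Adjoining copies of $\mathbb R^n$ to the family changes neither the product nor the intersection. We may therefore let $m\to\infty$ in the last factor of (13). We have $\Phi(1)=1$, and the right derivative of $\Phi$ at $1$ is $n-\int\langle\Theta x,x\rangle\,d\nu=\delta$. Hence $\Phi(1+\frac1{m-1})^{m-1}\to e^\delta$. ∎

The exponent $\delta$ cannot be replaced by $c\delta$ with $c<1$. This is so even for slabs, and whatever limiting value is prescribed for $\delta/n$.

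**Proposition 7.** *Let $0<\tau<1$. There are symmetric convex bodies $M_n\subset\mathbb R^n$ such that the measures $\nu_n=\gamma_n(\cdot\,|M_n)$ have the following properties. The numbers $\delta_n=n-\operatorname{tr}\operatorname{Cov}\nu_n$ satisfy $\delta_n/n\to\tau$, and for each $n$ there are symmetric slabs $K_1,\dots,K_n$ with*
$$\nu_n\Big(\bigcap_iK_i\Big)\le e^{-(1-o(1))\delta_n}\prod_i\nu_n(K_i).$$

**Proof.** For $a>0$ let $\sigma$ be the probability measure $Z^{-1}e^{-a|x|}\,d\gamma_1(x)$, and let $r=\int|x|\,d\sigma$. Integration by parts gives $\int x^2\,d\sigma=1-ar$. This second moment is continuous in $a$, and it tends to $1$ as $a\to0$ and to $0$ as $a\to\infty$. We can thus choose $a$ with $ar=\tau$.

Put $M_n=\{x:\sum|x_i|\le rn\}$. By the central limit theorem, the $\sigma^{\otimes n}$-measure of the set $\{rn-\sqrt n\le\sum|x_i|\le rn\}$ stays bounded away from zero. Since $d\gamma_n=Z^ne^{a\sum|x_i|}\,d\sigma^{\otimes n}$, it follows that
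$$\log\gamma_n(M_n)\ge n(\log Z+\tau)-O(\sqrt n).\tag{14}$$
The density of $\nu_n$ with respect to $\sigma^{\otimes n}$ is at most $Z^ne^{\tau n}/\gamma_n(M_n)$. By (14), the relative entropy of $\nu_n$ with respect to $\sigma^{\otimes n}$ is $O(\sqrt n)$.

Let $\pi_n$ be the common law of the coordinates under $\nu_n$. Entropy relative to a product measure is superadditive, so the entropy of $\pi_n$ relative to $\sigma$ is $O(n^{-1/2})$. By Pinsker's inequality, $\pi_n\to\sigma$ in total variation.

For $n\ge2$ the density $\varphi_n=d\pi_n/d\gamma_1$ is even, continuous, and non-increasing on $[0,\infty)$. This has two consequences. First, $\int x^4\,d\pi_n\le3$, so the second moments converge and
$$\frac{\delta_n}n=1-\int x^2\,d\pi_n\to\tau.$$
Second, $\pi_n\le\varphi_n(0)\gamma_1$, so
$$\liminf\varphi_n(0)\ge\sup\frac{d\sigma}{d\gamma_1}=\frac1Z.$$

Now take $K_i=\{|x_i|\le\varepsilon\}$. For fixed $n$,
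$$\lim_{\varepsilon\to0}\frac{\prod_i\nu_n(K_i)}{\nu_n(\bigcap_iK_i)}=\varphi_n(0)^n\,\gamma_n(M_n).$$
By (14) this limit is at least $e^{(\tau-o(1))n}$. It remains to choose $\varepsilon$ small enough for each $n$. ∎

**Remark.** For each fixed $m$, the base $(1-\frac1m)^{m-1}$ in Theorem 6 is also optimal. Let $n=mk$ and let $\nu$ be uniform on the unit ball of $\ell_1^n$. Split the coordinates into $m$ blocks of length $k$, and let $K_i$ be the set on which the coordinates of the $i$-th block are at most $\varepsilon$ in modulus. As $\varepsilon\to0$,
$$\frac{\nu(\bigcap K_i)}{\prod\nu(K_i)}\to\frac{((n-k)!)^m}{(n!)^{m-1}}.$$
By Stirling's formula, the $n$-th root of this limit tends to $(1-\frac1m)^{m-1}$ as $k\to\infty$.

For $k=1$ the limit is $n!/n^n\sim\sqrt{2\pi n}\,e^{-n}$, the constant in Meyer's inequality [Me] for the coordinate sections of a convex body. Thus the best constant valid for all even log-concave measures on $\mathbb R^n$ and all finite families of symmetric convex sets lies between $e^{-n}$ and $n!/n^n$. Its exact value in a fixed dimension is not determined here.
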